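\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\from}{\colon}
\newcommand{\Nat}{\mathbb{N}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\bT}{\mathbf{\Theta}}
\newcommand{\bO}{\mathbf{\Omega}}
\newcommand{\E}{\mathrm{E}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\title[An Unrestricted Law of Large Numbers]{An Unrestricted Law of Large Numbers\\ in a Nonatomic Population}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Exact laws of large numbers for a continuum of independent random
variables are known for specially constructed families, and under a
hypothesis of joint measurability. This paper determines when the law
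can hold for \emph{every} independent family on a sample space, with no
such hypothesis and no change of versions. That is possible if and only
if Lebesgue measure extends to all subsets of the unit interval. The
population can then be the unit interval, the sample space can be
Kolmogorov's, and the law holds on every coalition. It is possible with
all events measurable as well if and only if there are two atomlessly
measurable cardinals. The latter condition is also equivalent to Fubini's
theorem for every bounded function on the unit square, with respect to
some two extensions of Lebesgue measure. The proof uses a simultaneous
law of large numbers for uncountably many random variables, which
answers a question of Fremlin.
\end{abstract}

\maketitle

\section{Introduction}

The strong law of large numbers applies to every i.i.d.~sequence of
integrable random variables, however the sequence was obtained and
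whichever versions of its terms are used. Economists who model a large
population as a nonatomic probability space $(\Theta,\cF,\nu)$ would
like to reason in the same way. If each agent $\theta$ receives a shock
$\phi_\theta$, and the shocks are independent with distribution $\mu$,
then for each coalition $A$ and each set $B$ of outcomes one expects that
\begin{equation}\label{law}
\nu\{\theta\in A\mid\phi_\theta(\omega)\in B\}=\nu(A)\mu(B)
\quad\text{a.s.}
\end{equation}
This paper gives a necessary and sufficient condition for the existence
of a population and a nontrivial sample space on which \eqref{law} is
true of every i.i.d.~family.

The existing theory establishes \eqref{law} for selected families.
Judd (1985), using methods of Doob (1937), showed that Kolmogorov's
product measure can be extended so as to make the law true for the whole
Lebesgue interval, and also so as to make it false. Feldman and Gilles
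(1985) showed that it cannot hold on all subintervals. Green (2019)
obtained it for all measurable coalitions by constructing the population
and the sample space together. He pointed out that the same construction
can give the sample functions a distribution other than $\mu$.
Sun (1998, 2006) identified the hypothesis that excludes this behavior.
An independent family obeys the law if it is jointly measurable in a
\emph{Fubini extension}, that is, an extension of the product of
population and sample space in which Fubini's theorem remains valid.
Sun and Zhang (2009) constructed such extensions with an extended
Lebesgue interval as the population, and Podczeck (2010) did so for
every super-atomless population.

Joint measurability has to be verified anew for each family. It can be
lost when agents apply different transformations to their shocks, and
even when each agent's shock is redefined on a null event. Yet the
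random variables of an economic model, such as conditional expectations
and optimal plans, are commonly defined one agent at a time and only up
to null events. Uhlig (1996) avoids the difficulty by using a Pettis
integral in place of the average of the realized shocks. Al-Najjar and
Pomatto (2020) prove a law for all uniformly bounded independent
families, for finitely additive population measures that make the
averages measurable. The question considered here retains countable
additivity and the ordinary integral of the realized sample.

There are three main conclusions. First, the law can hold for every
i.i.d.~family on a nontrivial sample space if and only if Lebesgue
measure has a countably additive extension to all subsets of $[0,1]$
(theorems \ref{thm:construction} and \ref{thm:one}). Thus the
unrestricted law is equivalent to a positive solution of the
Banach--Ulam measure problem. Given such a solution, there is one
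extension $\nu$ with the following property. Every probability measure
on a product of unit intervals can be extended, by adding null sets
only, so that \emph{every} family of random variables indexed by
$[0,1]$ is jointly measurable in a Fubini extension. Then \eqref{law}
holds for every independent family with distribution $\mu$ and every
$A\subseteq[0,1]$.

Second, for suitable populations no special sample space is needed. The
measure problem has a positive solution exactly when there is an
\emph{atomlessly measurable} cardinal $\kappa$, as defined in the next
section. If the population has fewer than $\kappa$ members, then on any
sample space, for any i.i.d.~family with measurable sample functions,
\eqref{law} holds outside a union of fewer than $\kappa$ null events
(theorem \ref{thm:arbitrary}). The indeterminacy found by Judd and Green
therefore disappears when such unions are required to be null.

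Third, both the population measure and the probability measure can be
defined on all sets, with the unrestricted law in force, if and only if
there are two atomlessly measurable cardinals. This is also necessary
and sufficient for the existence of extensions $\nu$ and $\pi$ of
Lebesgue measure such that
\begin{equation}\label{square}
\iint f\,d\nu\,d\pi=\iint f\,d\pi\,d\nu
\quad\text{for every bounded }f\from[0,1]^2\to\mathbb{R}
\end{equation}
(theorem \ref{thm:two}). Earlier Fubini theorems derived from the
measure problem concern Lebesgue or Radon measure on at least one
factor. Shipman (1990) proved that iterated Lebesgue integrals agree
when they exist, Zakrzewski (1992) obtained related results for Radon
measures, and an inequality of Kunen (Fremlin (2008), 543C) treats a
Radon factor of weight less than $\kappa$.

The second and third conclusions rest on a result of independent
interest. For any fewer than $\kappa$ integrable functions, on a space
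in which no event of positive probability is covered by fewer than
$\kappa$ null events, a single sequence of points has the correct
limiting average for all of the functions (theorem \ref{thm:sequence}).
It follows that, for a measure witnessing that $\kappa$ is real-valued
measurable, any fewer than $\kappa$ sets of positive measure are met by
one countable set. Whether this is so was asked by Fremlin as problem
EG(h) of his list; see Kumar and Raghavan (2021), Question 1.2. Their
results give a positive answer in the models obtained by adding random
reals to a measurable cardinal, and show that the analogous assertion
for $\omega_1$-saturated ideals can fail.

Two qualifications should be kept in mind. All of the theorems below are
proved in ZFC, but the existence of an atomlessly measurable cardinal is
not provable there. It contradicts the continuum hypothesis. By Solovay
(1971), the existence of one or two such cardinals is consistent if the
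existence of the same number of measurable cardinals is consistent. The
equivalences show that these hypotheses cannot be avoided by any choice
of spaces. Also, the exceptional event in \eqref{law} depends on the
family and on the coalition. It must, because the agents who receive a
given outcome in a given state themselves form a coalition.

\section{Fubini pairs and measures defined on every set}

Let $\bT=(\Theta,\cF,\nu)$ and $\bO=(\Omega,\cB,\pi)$ be probability
spaces. For a function $f$ on $\Theta\times\Omega$, write
$f_\theta(\omega)=f_\omega(\theta)=f(\theta,\omega)$, and call $f$
\emph{separately measurable} if all of these sections are measurable.
Expectation with respect to $\pi$ is denoted by $\E$. Call $(\bT,\bO)$ a
\emph{Fubini pair} if, for every bounded, separately measurable,
real-valued $f$, both inner integrals below are measurable functions and
\begin{equation}\label{fubini}
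\int_\Omega\Bigl(\int_\Theta f_\omega\,d\nu\Bigr)d\pi(\omega)
=\int_\Theta\Bigl(\int_\Omega f_\theta\,d\pi\Bigr)d\nu(\theta).
\end{equation}
In that case the sets with separately measurable indicators form a
$\sigma$-algebra, and \eqref{fubini} defines on it a Fubini extension in
the sense of Sun (2006).

A measure is \emph{total} if every subset of its underlying set is
measurable. If $\nu$ is total, then every family
$(\phi_\theta)_{\theta\in\Theta}$ of random vectors is separately
measurable. The following lemma, whose proof is Sun's, then applies to
every pairwise independent family.

\begin{lemma}\label{lem:sun}
Let $(\bT,\bO)$ be a Fubini pair in which singletons of $\Theta$ are
null. Let $\phi$ be a separately measurable function into a measurable
space $(R,\cR)$, and let the $\phi_\theta$ be pairwise independent.
Then, for $A\in\cF$ and $B\in\cR$,
\begin{equation}\label{generallaw}
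\nu(A\cap\phi_\omega^{-1}(B))
=\int_A\pi(\phi_\theta^{-1}(B))\,d\nu(\theta)\quad\text{a.s.}
\end{equation}
If $\cR$ is countably generated, then the exceptional event can be
chosen independently of $B$.
\end{lemma}

\begin{proof}
The function $p(\theta)=\pi(\phi_\theta^{-1}(B))$ is measurable. Put
\[
g(\theta,\omega)=1_A(\theta)\bigl[1_B(\phi(\theta,\omega))-p(\theta)\bigr],
\qquad G(\omega)=\int g_\omega\,d\nu .
\]
For each $\theta$, \eqref{fubini} and independence give
$\E[Gg_\theta]=\int\E[g_{\theta'}g_\theta]\,d\nu(\theta')=0$. A second
application gives $\E[G^2]=\int\E[Gg_\theta]\,d\nu(\theta)=0$, which is
\eqref{generallaw}. For the last assertion, both sides of
\eqref{generallaw} are measures in $B$, so it suffices to consider a
countable generating algebra.
\end{proof}

The required facts about total measures are now reviewed. An uncountable
cardinal $\kappa\le2^{\aleph_0}$ is \emph{atomlessly measurable} if it
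carries a total probability measure for which singletons are null and
every union of fewer than $\kappa$ null sets is null. Such a measure is
a \emph{witness}. For a witness, a function with fewer than $\kappa$
values takes only countably many values outside a null set. The
following results will be used without proof.

\begin{enumerate}
\item[(F1)] Every witness is atomless, and $\kappa$ is a regular limit
cardinal. In particular $\kappa>\omega_1$. (Ulam (1930).)

\item[(F2)] There is a witness that is \emph{normal}: if $A\subseteq\kappa$
and $h\from A\to\kappa$ satisfies $h(\alpha)<\alpha$ throughout $A$, then
$h$ takes only countably many values outside a null set.
(Solovay (1971).)

\item[(F3)] The measure algebra of a witness is not generated, as a
complete Boolean algebra, by $\kappa$ elements. (Gitik and Shelah
(1989); Fremlin (2008), 543E.)

\item[(F4)] Let $\cA$ be a sub-$\sigma$-algebra of a probability space.
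Suppose that every set $A$ of positive measure has a measurable subset
that is not almost equal to $A\cap E$ for any $E\in\cA$. Then some set
of measure $1/2$ is independent of $\cA$. (Maharam (1942); Fremlin
(2002), 331B.)

\item[(F5)] Every probability measure $Q$ on the product
$\sigma$-algebra of $[0,1]^L$ is the image of product Lebesgue measure
under a measurable map $T\from[0,1]^K\to[0,1]^L$, for all sufficiently
large $K$.\footnote{By Maharam's theorem, the measure algebra of $Q$
embeds in that of $[0,1]^K$ with preservation of measure (Fremlin
(2002), \S332). Take the components of $T$ to represent the images of
the coordinate functions.}
\end{enumerate}

Until section \ref{sec:necessity}, it will be assumed that
\begin{equation}\label{standing}
\kappa\text{ is atomlessly measurable and }m\text{ is a normal witness.}
\end{equation}
A subset of $\kappa$ is \emph{conull} if it has $m$-measure one.
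``Uniform'' means uniformly distributed on $[0,1]$.

\begin{lemma}\label{lem:indep}
If a $\sigma$-algebra $\cA$ on $\kappa$ is generated by at most $\kappa$
sets, then $(\kappa,m)$ carries a family of $\kappa$ independent uniform
random variables that is independent of $\cA$.
\end{lemma}

\begin{proof}
If $m(A)>0$, then $m(\,\cdot\mid A)$ is a witness. By (F3), the
hypothesis of (F4) is therefore satisfied for every $\sigma$-algebra
generated by at most $\kappa$ sets. Choose $\kappa$ sets of measure $1/2$
recursively, each independent of the $\sigma$-algebra generated by $\cA$
and the preceding sets. Divide them into $\kappa$ infinite sequences,
and use their indicators as binary digits.
\end{proof}

Call a $\sigma$-algebra \emph{small} if it is generated by fewer than
$\kappa$ sets. The next lemma is a form of Kunen's theorem cited in the
introduction. A proof is included for the form needed here.

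\begin{lemma}\label{lem:kunen}
Let $\cE$ be a small $\sigma$-algebra on $Y$, and let
$f_\alpha\from Y\to[0,1]$ be $\cE$-measurable for $\alpha<\kappa$. For
some conull $C$, the function $1_C(\alpha)f_\alpha(y)$ is
$\cP(\kappa)\otimes\cE$-measurable. Consequently
$q(y)=\int f_\alpha(y)\,dm(\alpha)$ is $\cE$-measurable, and
\[
\int q\,d\rho=\iint f_\alpha\,d\rho\,dm(\alpha)
\]
for every finite measure $\rho$ on $\cE$.
\end{lemma}

\begin{proof}
By considering rational level sets, it suffices to treat indicators.
Call a family $(E_\alpha)_{\alpha\in A}$, where $A\subseteq\kappa$,
\emph{good} if
$\{(\alpha,y)\mid\alpha\in A\cap C,\ y\in E_\alpha\}$ belongs to
$\cP(\kappa)\otimes\cE$ for some conull $C$. Goodness is preserved by
termwise complements and termwise countable unions. A family is also
good if its restrictions to the cells of a countable partition of $A$
are good.

Let $\cE_0$ be a generating family of cardinality less than $\kappa$,
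containing $\emptyset$. For $0<\xi<\omega_1$, let $\cE_\xi$ consist of
the countable unions of members of $\bigcup_{\eta<\xi}\cE_\eta$ and
their complements. A family with values in $\cE_0$ takes countably many
values outside a null set, so it is good. Induction using the closure
properties shows that every family with values in $\cE_\xi$ is good.
Finally, $\cE=\bigcup_{\xi<\omega_1}\cE_\xi$ and $\omega_1<\kappa$. For
an arbitrary family, the least $\xi$ with $E_\alpha\in\cE_\xi$ thus takes
countably many values outside a null set, so the family is good. The
last assertion follows from the ordinary Fubini theorem.
\end{proof}

\section{Construction of a Fubini pair from a rich averaging rule}

Let $K$ be a set of cardinality at least $\kappa$. Let
$\Omega=[0,1]^K$, with product $\sigma$-algebra $\cB_0$ and product
Lebesgue measure $\pi_0$. Every $\cB_0$-measurable real function depends
on only countably many coordinates. In this section and the next, the
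population is $(\kappa,m)$.

An \emph{array} is a family $f=(f_\theta)_{\theta<\kappa}$ of
$\cB_0$-measurable functions from $\Omega$ to $[0,1]$. An
\emph{averaging rule} assigns to every array a $\cB_0$-measurable
function $\bar f\from\Omega\to[0,1]$ such that
\begin{equation}\label{rule}
\int\bar f\,d\pi_0=\iint f_\theta\,d\pi_0\,dm(\theta).
\end{equation}
A point $\omega$ is \emph{typical} for $f$ if
\begin{equation}\label{typical}
\int f_\theta(\omega)\,dm(\theta)=\bar f(\omega).
\end{equation}
The rule is \emph{rich} if, for any collection of at most $\kappa$
arrays, every nonempty member of $\cB_0$ contains a point typical for
all of them.

Given a rich rule, the sets of typical points can be declared to have
probability one. This device goes back to Doob and Judd. What matters
here is that $\kappa$ arrays can be handled at once. There is then room
for a separate exceptional set for each agent, so the extension creates
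no new families that would themselves require a further extension.

\begin{lemma}\label{lem:extension}
If there is a rich averaging rule, then $\pi_0$ has a complete extension
$\pi$ such that $(\kappa,m)$ and $(\Omega,\pi)$ form a Fubini pair.
\end{lemma}

\begin{proof}
Say that $G\in\cG$ if there is a collection of at most $\kappa$ arrays
such that $G$ contains every point typical for all of them. Then $\cG$
is closed under intersections of $\kappa$ members, and every member of
$\cG$ meets every nonempty member of $\cB_0$.

Let $\cB_1$ consist of the sets $E$ such that $E\cap G=E_0\cap G$ for
some $E_0\in\cB_0$ and $G\in\cG$. The set $E_0$ is unique, because the
symmetric difference of two candidates misses a member of $\cG$. The
family $\cB_1$ is a $\sigma$-algebra, and $E\mapsto E_0$ preserves
complements and countable unions. Hence $\pi(E)=\pi_0(E_0)$ defines an
extension of $\pi_0$, under which members of $\cG$ have probability one.
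By considering rational level sets, every $\cB_1$-measurable function
into $[0,1]$ is seen to agree with a $\cB_0$-measurable one on a member
of $\cG$.

Let $g_\theta\from\Omega\to[0,1]$ be $\cB_1$-measurable for every
$\theta<\kappa$. There are an array $f$ and a single $G\in\cG$ on which
$g_\theta=f_\theta$ for all $\theta$. Shrink $G$ so that its points are
typical for $f$. Then $\int g_\theta\,dm=\bar f$ on $G$. Thus this
average is $\cB_1$-measurable, and \eqref{rule} gives \eqref{fubini}.

Now complete $\pi$. A family measurable for the completion lies between
two $\cB_1$-measurable families $g^-_\theta\le g^+_\theta$, with values
in $[0,1]$, such that $\E g^-_\theta=\E g^+_\theta$ for every $\theta$.
The averages of $g^-$ and $g^+$ have the same expectation, so they agree
a.s. The average of the given family lies between them, so it is
measurable and satisfies \eqref{fubini}. General bounded functions are
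reduced to this case by an affine change of scale.
\end{proof}

The conclusion passes to any joint distribution of coordinates. A
\emph{null extension} of a measure is a complete extension in which
every measurable set differs by a null set from one that was already
measurable.

\begin{lemma}\label{lem:image}
Suppose that a rich averaging rule exists for every $K$ of cardinality
at least $\kappa$. Then every probability measure $Q$ on the product
$\sigma$-algebra of $[0,1]^L$ has a null extension that forms a Fubini
pair with $(\kappa,m)$.
\end{lemma}

\begin{proof}
Take $T\from[0,1]^K\to[0,1]^L$ from (F5), and $\pi$ from lemma
\ref{lem:extension}. Declare $E\subseteq[0,1]^L$ measurable, with measure
$Q(E_0)$, if $E_0$ is in the product $\sigma$-algebra and
$T^{-1}(E\bigtriangleup E_0)$ is $\pi$-null. This defines a null
extension of $Q$, and $T$ is measure preserving for it.

Let $(g_\theta)$ be a uniformly bounded family measurable for this
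extension, and put $F=\int g_\theta\,dm$. By lemma \ref{lem:extension},
$F\circ T$ is measurable and has the expectation required by
\eqref{fubini}. It remains to show that $F$ is measurable. Choose a
bounded $F_0$, measurable for the product $\sigma$-algebra, such that
$F_0\circ T$ is the conditional expectation of $F\circ T$ given $T$.
Put $h=(F-F_0)\circ T$. Then $\E[h\cdot(F_0\circ T)]=0$, and
$\E[h\cdot(g_\theta\circ T)]=0$ for every $\theta$. By \eqref{fubini},
also $\E[h\cdot(F\circ T)]=0$. Therefore $h=0$ a.s., and $F$ is
measurable.
\end{proof}

\section{Existence of a rich averaging rule}

The rule will be defined by separating the coordinates that agents share
from those that are private, and integrating out the private ones. The
separation is a standard consequence of normality.

\begin{lemma}\label{lem:delta}
If $J_\theta\subseteq K$ is countable for each $\theta<\kappa$, then
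there are a countable $J\subseteq K$ and a conull $C$ such that the sets
$J_\theta\setminus J$, $\theta\in C$, are pairwise disjoint.
\end{lemma}

\begin{proof}
The sets may be assumed nonempty. Write
$J_\theta=\{b_n(\theta)\mid n\in\Nat\}$. Let $h_n(\theta)$ be the least
$\beta<\theta$ such that $b_n(\theta)\in J_\beta$, when there is one. By
(F2), there is a conull $C$ on which the partial functions $h_n$ together
take only countably many values. Let $J$ be the union of the
corresponding sets $J_\beta$. If $\theta\in C$ and $\beta<\theta$, then
$J_\theta\cap J_\beta\subseteq J$.
\end{proof}

\begin{lemma}\label{lem:rich}
For every $K$ of cardinality at least $\kappa$, there is a rich
averaging rule.
\end{lemma}

\begin{proof}
Fix pairwise disjoint, countably infinite sets $Z_\theta\subseteq K$ for
$\theta<\kappa$. Given an array $f$, choose countable sets
$J_\theta\supseteq Z_\theta$ such that $f_\theta$ depends only on the
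coordinates in $J_\theta$. Take $J$ and $C$ from lemma \ref{lem:delta},
and remove from $C$ the countably many $\theta$ for which $Z_\theta$
meets $J$. For $\theta\in C$, enumerate the infinite set
$L_\theta=J_\theta\setminus J$ without repetition as
$(a_n(\theta))_{n\in\Nat}$. There are Borel functions
$F(\theta,\cdot,\cdot)\from[0,1]^J\times[0,1]^\Nat\to[0,1]$ such that
\begin{equation}\label{represent}
f_\theta(\omega)=F\bigl(\theta,\ \omega|_J,\ (\omega(a_n(\theta)))_{n\in\Nat}\bigr)
\qquad(\theta\in C).
\end{equation}
Use lemma \ref{lem:kunen} to shrink $C$ by a null set so that $F$, set
equal to zero for $\theta\notin C$, is measurable for the product of
$\cP(\kappa)$ and the Borel $\sigma$-algebra. It remains measurable when
$\cP(\kappa)$ is replaced by a suitable countably generated
$\sigma$-algebra $\cA_f$. Define
\begin{equation}\label{bar}
\bar f(\omega)=\iint F(\theta,\omega|_J,y)\,dy\,dm(\theta),
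\end{equation}
where $dy$ is product Lebesgue measure on $[0,1]^\Nat$. The ordinary
Fubini theorem shows that $\bar f$ is measurable and satisfies
\eqref{rule}. Fix these choices for every array.

To prove richness, let $f^\zeta$, $\zeta<\kappa$, be arrays, with
repetitions allowed. The objects chosen for $f^\zeta$ will carry the
superscript $\zeta$. Let $\omega_0\in E\in\cB_0$, and let $J^*$ be a
countable set of coordinates that determines membership in $E$.

First the private coordinates of different agents are made disjoint
across all of the arrays. Let $D^\zeta$ be the set of $\theta\in C^\zeta$
such that $\theta>\zeta$, $L^\zeta_\theta\cap J^*=\emptyset$, and
\begin{equation}\label{disjoint}
L^\zeta_\theta\cap L^\xi_\beta=\emptyset
\quad\text{whenever }\xi<\beta<\theta\text{ and }\beta\in C^\xi .
\end{equation}
The first two conditions exclude fewer than $\kappa$ points. Where
\eqref{disjoint} fails, let $h(\theta)<\theta$ be a value of $\beta$ for
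which it fails. For fixed $\beta$, the union of the relevant sets
$L^\xi_\beta$ has fewer than $\kappa$ elements, and each element lies in
at most one $L^\zeta_\theta$. Thus $h^{-1}(\beta)$ is null. By (F2), the
domain of $h$ is null, so $D^\zeta$ is conull. By construction, the sets
\[
K_\theta=\bigcup\{L^\zeta_\theta\mid\zeta<\kappa,\ \theta\in D^\zeta\}
\]
are disjoint from one another and from $J^*$.

Different arrays may still use the same coordinate of $K_\theta$. To
keep track of this, order $\kappa\times\Nat$ lexicographically. For
$\theta\in D^\zeta$, let $r_{\zeta,n}(\theta)$ be the least pair
$(\xi,k)$ such that $\theta\in D^\xi$ and
$a^\xi_k(\theta)=a^\zeta_n(\theta)$. For $\theta\notin D^\zeta$, put
$r_{\zeta,n}(\theta)=(\zeta,n)$. Each function $r_{\zeta,n}$ has fewer
than $\kappa$ values. For fixed $\zeta$ and $\theta$, the pairs
$r_{\zeta,n}(\theta)$, $n\in\Nat$, are distinct.

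Let $\cA$ be generated by all of the $\cA_{f^\zeta}$ and all level sets
of the $r_{\zeta,n}$. It has at most $\kappa$ generators. By lemma
\ref{lem:indep}, choose independent uniform variables $\eta_s$,
$s\in\kappa\times\Nat$, that are jointly independent of $\cA$. Put
$y^\zeta_n(\theta)=\eta_{r_{\zeta,n}(\theta)}(\theta)$. For each $\zeta$
and $n$, a conull set is partitioned into countably many members of
$\cA$ on which $r_{\zeta,0},\dots,r_{\zeta,n}$ are constant. On each of
them, $y^\zeta_0,\dots,y^\zeta_n$ coincide with $n+1$ distinct variables
$\eta_s$. Hence
\begin{equation}\label{fresh}
y^\zeta=(y^\zeta_n)_{n\in\Nat}\text{ has distribution }dy
\text{ and is independent of }\cA .
\end{equation}

Define $\omega(a^\zeta_n(\theta))=y^\zeta_n(\theta)$ for
$\theta\in D^\zeta$, and let $\omega$ agree with $\omega_0$ on all other
coordinates. This is unambiguous, since a coordinate in
$\bigcup_\theta K_\theta$ determines both $\theta$ and the least pair
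that names it. No coordinate in $J^*$ has been changed, so $\omega\in E$.
Finally, fix $\zeta$ and put $x=\omega|_{J^\zeta}$. By
\eqref{represent}, \eqref{fresh} and \eqref{bar},
\begin{align*}
\int f^\zeta_\theta(\omega)\,dm(\theta)
&=\int F^\zeta(\theta,x,y^\zeta(\theta))\,dm(\theta)\\
&=\iint F^\zeta(\theta,x,y)\,dy\,dm(\theta)=\overline{f^\zeta}(\omega).
\end{align*}
The middle equality holds for every fixed $x$, so it does not matter
whether $J^\zeta$ meets some of the sets $K_\theta$.
\end{proof}

\begin{theorem}\label{thm:construction}
If there is an atomlessly measurable cardinal, then Lebesgue measure on
$[0,1]$ has a total extension $\nu$ with the following property. For
every set $L$, every probability measure on the product $\sigma$-algebra
of $[0,1]^L$ has a null extension $\pi$ such that $([0,1],\nu)$ and
$([0,1]^L,\pi)$ form a Fubini pair. In particular, every pairwise
independent family of random vectors on $([0,1]^L,\pi)$, indexed by
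$[0,1]$, satisfies \eqref{generallaw} for every $A\subseteq[0,1]$.
\end{theorem}

\begin{proof}
Let $u$ be a uniform variable on $(\kappa,m)$, and put
$\nu(A)=m(u^{-1}(A))$ for all $A\subseteq[0,1]$. Take $\pi$ from lemmas
\ref{lem:image} and \ref{lem:rich}. Equation \eqref{fubini} for a
function $f$ on $[0,1]\times[0,1]^L$ is the same as that equation for
$(\alpha,\omega)\mapsto f(u(\alpha),\omega)$. The last assertion follows
from lemma \ref{lem:sun}.
\end{proof}

\section{Existence of a representative sequence}

Now let $\bO=(\Omega,\cB,\pi)$ be an arbitrary probability space. Call a
subset of $\Omega$ \emph{$\kappa$-negligible} if it is covered by fewer
than $\kappa$ null events. In this section it is assumed that
\begin{equation}\label{cover}
\text{no event of positive probability is $\kappa$-negligible.}
\end{equation}
A sequence $(\omega_k)$ in $\Omega$ is \emph{representative} for an
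integrable function $f$ if $n^{-1}\sum_{k<n}f(\omega_k)\to\E f$.

A sequence representative for fewer than $\kappa$ given functions will be
obtained by defining an i.i.d.~sequence of maps from $(\kappa,m)$ into
$\Omega$. Each map is chosen point by point so as to avoid certain null
sets, with the aim of making its distribution absolutely continuous.
The difficulty is that a recursion of length $\kappa$ can attend to only
$\kappa$ null sets, while there may be more than $\kappa$ of them. The
next two lemmas show that $\kappa$ suitably chosen ones are enough.

Say that a finite measure $\rho$ on $(Y,\cE)$ is \emph{carried} by a set
$S\subseteq Y$, not necessarily measurable, if every member of $\cE$
disjoint from $S$ is $\rho$-null.

\begin{lemma}\label{lem:singular}
Let $\cE$ be a small $\sigma$-algebra on $Y$, and let $S\subseteq Y$
have cardinality less than $\kappa$.
\begin{enumerate}
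\item[(a)] Every family of pairwise singular probability measures on
$\cE$ that are carried by $S$ has cardinality less than $\kappa$.
\item[(b)] For each probability measure $\mu$ on $\cE$, there is a family
$\cN(S)$ of fewer than $\kappa$ $\mu$-null sets such that every finite
measure on $\cE$ that is carried by $S$ and vanishes on $\cN(S)$ is
absolutely continuous with respect to $\mu$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $(\rho_\beta)_{\beta<\kappa}$ contradicts (a), and define
the probability measure $\bar\rho(E)=\int\rho_\beta(E)\,dm(\beta)$. The
parts of the $\rho_\beta$ that are absolutely continuous with respect to
$\bar\rho$ have densities with almost disjoint supports. So only
countably many of these parts are nonzero. For every other $\beta$,
choose $N_\beta\in\cE$ with $\bar\rho(N_\beta)=0$ and
$\rho_\beta(N_\beta)=1$. For the exceptional $\beta$, put
$N_\beta=\emptyset$.

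By lemma \ref{lem:kunen}, the set
\[
Z=\{y\mid m\{\beta\mid y\in N_\beta\}=0\}
\]
belongs to $\cE$, and $\bar\rho(Z)=1$. Thus
$\rho_\beta(N_\beta\cap Z)=1$ for almost every $\beta$. On the other
hand, each of the fewer than $\kappa$ points of $S\cap Z$ belongs to
$N_\beta$ for only a null set of $\beta$. Therefore $N_\beta\cap Z$ is
disjoint from $S$ for almost every $\beta$. This is impossible, because
$\rho_\beta$ is carried by $S$.

For (b), take a maximal family of pairwise singular probability measures
$\sigma$ that are carried by $S$ and singular to $\mu$. For each of them
choose a $\mu$-null set $N_\sigma$ with $\sigma(N_\sigma)=1$, and let
$\cN(S)$ consist of these sets. By (a), there are fewer than $\kappa$.
If $\rho$ is carried by $S$ and vanishes on $\cN(S)$, then the same is
true of its singular part with respect to $\mu$. Were that part nonzero,
its normalization could be added to the maximal family.
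\end{proof}

\begin{lemma}\label{lem:segment}
Let $\cE$ be a small $\sigma$-algebra on $Y$, and let
$(S_\delta)_{\delta<\kappa}$ be an increasing family of subsets of $Y$.
A finite measure $\rho$ on $\cE$ that is carried by
$\bigcup_\delta S_\delta$ is carried by some $S_\delta$.
\end{lemma}

\begin{proof}
Choose $E_\delta\in\cE$ containing $S_\delta$, with measure equal to the
outer measure of $S_\delta$. These numbers are nondecreasing, and
$\kappa$ has uncountable cofinality, so they are constant from some
$\gamma$ onward. For $\delta\ge\gamma$, the set
$N_\delta=E_\delta\setminus E_\gamma$ is null, since
$E_\delta\cap E_\gamma\supseteq S_\gamma$. By lemma \ref{lem:kunen},
$q(y)=m\{\delta\ge\gamma\mid y\in N_\delta\}$ is measurable and vanishes
$\rho$-almost everywhere. But $q=1$ on
$(\bigcup_\delta S_\delta)\setminus E_\gamma$. Hence
$\{q=0\}\setminus E_\gamma$ is disjoint from $\bigcup_\delta S_\delta$,
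and is null. It follows that $\rho(E_\gamma)=\rho(Y)$, so $S_\gamma$ has
full outer measure.
\end{proof}

For the next two lemmas, fix small $\sigma$-algebras
$\cD\subseteq\cP(\kappa)$ and $\cA\subseteq\cB$. Put
\[
Y=\kappa\times\Omega,\qquad\cE=\cD\otimes\cA,\qquad
\mu=(m|_\cD)\otimes(\pi|_\cA).
\]
For $E\subseteq Y$, let $E_\alpha=\{\omega\mid(\alpha,\omega)\in E\}$.
Since $m$ is total, every map $\chi\from R\to\Omega$, where
$R\subseteq\kappa$, defines a measure on $\cE$ by
\begin{equation}\label{joint}
\rho_\chi(E)=m\{\alpha\in R\mid(\alpha,\chi(\alpha))\in E\}.
\end{equation}

\begin{lemma}\label{lem:selection}
Let $W\in\cE$, and let $R\subseteq\{\alpha\mid\pi(W_\alpha)>0\}$. There
is a map $\chi\from R\to\Omega$, with graph contained in $W$, such that
$\rho_\chi\ll\mu$.
\end{lemma}

\begin{proof}
Fix the families $\cN(S)$ of lemma \ref{lem:singular}(b). Define $\chi$
by recursion, writing $S_\delta$ for the graph of its restriction to
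$R\cap\delta$. At a stage $\alpha\in R$, the family
$\bigcup_{\delta\le\alpha}\cN(S_\delta)$ has already been determined. It
has fewer than $\kappa$ members, because $\kappa$ is regular. By
\eqref{cover}, choose $\chi(\alpha)\in W_\alpha$ outside the section
$N_\alpha$ of every member $N$ for which $\pi(N_\alpha)=0$.

If $N\in\cN(S_\delta)$, then $(\alpha,\chi(\alpha))\in N$ is possible
only when $\alpha<\delta$ or $\pi(N_\alpha)>0$. These conditions define
$m$-null sets, so $\rho_\chi(N)=0$. The measure $\rho_\chi$ is carried by
the graph of $\chi$, and hence by some $S_\delta$, by lemma
\ref{lem:segment}. Lemma \ref{lem:singular}(b), applied to that
$S_\delta$, gives $\rho_\chi\ll\mu$.
\end{proof}

\begin{lemma}\label{lem:exact}
There is a map $\psi\from\kappa\to\Omega$ such that
\[
m(D\cap\psi^{-1}(A))=m(D)\pi(A)\qquad(D\in\cD,\ A\in\cA).
\]
\end{lemma}

\begin{proof}
By Zorn's lemma, take a maximal collection of partial maps whose domains
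are disjoint sets of positive measure, and for which every finite sum of
the measures \eqref{joint} is at most $\mu$. The collection is countable.
Its union is a map $\psi\from R\to\Omega$ with $\rho_\psi\le\mu$. If
$m(R)=1$, then $\rho_\psi=\mu$, and any extension of $\psi$ to $\kappa$
is as required.

Suppose that $m(R)<1$. Write $\mu-\rho_\psi=g\mu$, with $g\ge0$, and
choose $0<\varepsilon<1$ such that $W=\{g\ge\varepsilon\}$ has positive
measure. The set $D=\{\alpha\mid\pi(W_\alpha)>0\}$ belongs to $\cD$, and
\[
m(D\setminus R)=(\mu-\rho_\psi)(D\times\Omega)\ge\varepsilon\mu(W)>0 .
\]
Lemma \ref{lem:selection} gives $\chi\from D\setminus R\to\Omega$ with
$\rho_\chi=h\mu$, where $h$ vanishes outside $W$. Choose an integer
$k\ge1$ such that
$R'=\{\alpha\in D\setminus R\mid h(\alpha,\chi(\alpha))\le k\}$ has
positive measure. The restriction of $\chi$ to $R'$ defines a measure
that is at most $k1_W\mu$.

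The sets $\{\alpha\in R'\mid(\alpha,\chi(\alpha))\in E\}$, for
$E\in\cE$, generate a small $\sigma$-algebra. By lemma \ref{lem:indep},
there is a set $V$ of measure $\varepsilon/k$ independent of it. The set
$R'\cap V$ has positive measure, and the restriction of $\chi$ to it
defines a measure that is at most $\varepsilon1_W\mu\le g\mu$. This
restriction can be added to the maximal collection, a contradiction.
\end{proof}

\begin{theorem}\label{thm:sequence}
Let $\kappa$ be atomlessly measurable, and let $\bO$ satisfy
\eqref{cover}. For any family $(f_i)_{i\in I}$ of fewer than $\kappa$
integrable functions on $\Omega$, there is a sequence that is
representative for every $f_i$.
\end{theorem}

\begin{proof}
The $\sigma$-algebra $\cA$ generated by the $f_i$ is small. Choose maps
$\psi_n\from\kappa\to\Omega$ successively by lemma \ref{lem:exact},
taking $\cD$ at stage $n$ to be generated by the $\psi_k^{-1}(\cA)$,
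$k<n$. As random elements of $(\Omega,\cA)$, the $\psi_n$ are independent
with distribution $\pi|_\cA$. For each $i$, the classical strong law
shows that $(\psi_n(\alpha))_{n\in\Nat}$ is representative for $f_i$ for
almost every $\alpha$. The union of the exceptional sets is null, since
$|I|<\kappa$. Any $\alpha$ outside it gives the required sequence.
\end{proof}

A witness satisfies \eqref{cover}, whether or not it is normal. Applying
the theorem to indicators answers Fremlin's question.\footnote{The
question is posed for all real-valued measurable cardinals, so that
$\kappa>2^{\aleph_0}$ is allowed. In that case the measure is purely
atomic (Ulam (1930)), and the answer is immediate. In each of the
countably many atoms, choose a point common to all of the given sets
that contain almost all of that atom.}

\begin{corollary}\label{cor:fremlin}
For any witness on an atomlessly measurable cardinal $\kappa$, and any
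family of fewer than $\kappa$ sets of positive measure, there is a
countable set that meets every member of the family.
\end{corollary}

\section{The law of large numbers on an arbitrary sample space}

If a population has fewer than $\kappa$ members, then theorem
\ref{thm:sequence} supplies a sequence of states that is representative
for every agent at once. Expectations can thus be replaced by limits of
finite averages, which commute with integration over the population. To
obtain an almost sure conclusion, the sequence has to be located inside
a prescribed, possibly nonmeasurable, set of states. Condition
\eqref{cover} is no longer assumed.

\begin{lemma}\label{lem:local}
Let $H\subseteq B_0\in\cB$, where $H$ is not $\kappa$-negligible. Let
$(f_i)$ be a family of fewer than $\kappa$ bounded random variables.
There are an event $B\subseteq B_0$ with $\pi(B)>0$ and a sequence
$(\omega_k)$ in $H$ such that
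$n^{-1}\sum_{k<n}f_i(\omega_k)\to\E[f_i\mid B]$ for every $i$.
\end{lemma}

\begin{proof}
Take a maximal disjoint collection of events of positive probability,
contained in $B_0$, whose intersections with $H$ are $\kappa$-negligible.
It is countable. Let $B$ be the remainder of $B_0$. Then $H\setminus B$
is $\kappa$-negligible, so $\pi(B)>0$. If $E\subseteq B$ has positive
probability, then $E\cap H$ is not $\kappa$-negligible, and in particular
is nonempty. Consequently $E\cap B\cap H\mapsto\pi(E\mid B)$ is a
well-defined probability measure on the trace of $\cB$ on $B\cap H$. Its
null sets are contained in $\pi$-null events, so it satisfies
\eqref{cover}. Apply theorem \ref{thm:sequence} to this measure.
\end{proof}

Call $\pi$ \emph{$\kappa$-additive} if it is complete and every
$\kappa$-negligible set is null.

\begin{theorem}\label{thm:arbitrary}
Let $\kappa$ be atomlessly measurable. Let $\bT$ and $\bO$ be any
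probability spaces with $|\Theta|<\kappa$.
\begin{enumerate}
\item[(a)] If $\pi$ is $\kappa$-additive, then $(\bT,\bO)$ is a Fubini
pair.
\item[(b)] Suppose that singletons of $\Theta$ are null, that
$\phi\from\Theta\times\Omega\to R$ is separately measurable, and that the
$\phi_\theta$ are pairwise independent with a common distribution $\mu$.
For every $A\in\cF$ and $B\in\cR$, the equality in \eqref{law} holds
outside a $\kappa$-negligible set.
\end{enumerate}
\end{theorem}

\begin{proof}
For (a), let $f\from\Theta\times\Omega\to[0,1]$ be separately measurable,
and put $g(\omega)=\int f_\omega\,d\nu$. If $\pi(B)>0$, then theorem
\ref{thm:sequence} applies to $\pi$ conditioned on $B$. It shows that
$\theta\mapsto\E[f_\theta\mid B]$ is a pointwise limit of finite averages
of sections $f_\omega$, and so is measurable. Therefore
\[
B\longmapsto\int\E[f_\theta1_B]\,d\nu(\theta)
\]
is a measure dominated by $\pi$. Let $\bar g$ be its density. It suffices
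to prove that $g=\bar g$ a.s.

Fix rationals $a<b$, and suppose that $H=\{g\le a,\ \bar g\ge b\}$ is not
a null event. Then it is not $\kappa$-negligible. Apply lemma
\ref{lem:local} to the $f_\theta$, with $B_0=\{\bar g\ge b\}$. Dominated
convergence gives
\[
b\le\E[\bar g\mid B]=\int\E[f_\theta\mid B]\,d\nu(\theta)
=\lim_n\frac1n\sum_{k<n}g(\omega_k)\le a ,
\]
a contradiction. The same argument shows that
$\{g\ge b,\ \bar g\le a\}$ is null. This proves (a).

For (b), put
$f(\theta,\omega)=1_A(\theta)[1_B(\phi(\theta,\omega))-\mu(B)]$, and
again let $g(\omega)=\int f_\omega\,d\nu$. The $f_\theta$ are orthogonal
in $L^2(\pi)$. By Bessel's inequality, for any event $B'$ of positive
probability, $\E[f_\theta\mid B']=0$ for all but countably many $\theta$.
If $\{g\ge1/j\}$ were not $\kappa$-negligible, lemma \ref{lem:local} and
dominated convergence would give a sequence in that set along which the
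averages of $g$ tend to zero. This is impossible. The same applies to
$\{g\le-1/j\}$, so $\{g\ne0\}$ is $\kappa$-negligible.
\end{proof}

The usual sample spaces can all be made $\kappa$-additive. The following
lemma is a case of the known bounds on covering numbers in Fremlin
(2008), \S544.

\begin{lemma}\label{lem:additive}
Every probability measure on the product $\sigma$-algebra of $[0,1]^L$
satisfies \eqref{cover}, and has a $\kappa$-additive null extension.
\end{lemma}

\begin{proof}
By (F5), it suffices to verify \eqref{cover} for product Lebesgue
measure. An event of positive probability and fewer than $\kappa$ null
events depend on fewer than $\kappa$ coordinates altogether. By lemma
\ref{lem:indep}, there is a map from $(\kappa,m)$ into the product space
under which those coordinates are independent and uniform. The inverse
images of the null events have a null union, so they do not cover the
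inverse image of the given event.

For any measure satisfying \eqref{cover}, give $E\bigtriangleup N$ the
measure of $E$ whenever $E$ is an event and $N$ is $\kappa$-negligible.
This defines a null extension whose null sets are exactly the
$\kappa$-negligible sets. It is $\kappa$-additive because $\kappa$ is
regular.
\end{proof}

Suppose that there is a second atomlessly measurable cardinal, below
$\kappa$. The image of a witness on it under a uniform variable is a
total extension of Lebesgue measure, concentrated on fewer than $\kappa$
points. By theorem \ref{thm:arbitrary}, this one population forms a
Fubini pair with \emph{every} $\kappa$-additive sample space. In
particular, all $\kappa$-additive extensions of Kolmogorov's product
measure assign probability one to \eqref{law}.

\section{Necessity of atomlessly measurable cardinals}\label{sec:necessity}

Assumption \eqref{standing} is now dropped. It will be recovered from a
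weak form of the unrestricted law, involving only fair coins and only
the whole population. A \emph{sign} is a random variable taking the
values $1$ and $-1$ with probability $1/2$ each. Say that $(\bT,\bO)$
\emph{obeys the unrestricted law} if $\bO$ carries a family of
independent signs indexed by $\Theta$, and every such family $\phi$
satisfies
\begin{equation}\label{unrestricted}
\phi_\omega\text{ is $\cF$-measurable and }\int\phi_\omega\,d\nu=0
\quad\text{a.s.}
\end{equation}

\begin{lemma}\label{lem:necessary}
If $(\bT,\bO)$ obeys the unrestricted law, then $\nu$ is total and
atomless. Moreover, for every family $(N_\theta)_{\theta\in\Theta}$ of
null events,
\begin{equation}\label{null}
\nu\{\theta\mid\omega\in N_\theta\}=0\quad\text{a.s.}
\end{equation}
\end{lemma}

\begin{proof}
Let $\phi$ be a family of independent signs, and let $A\subseteq\Theta$.
Reversing the signs of the agents in $A$ gives another such family
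$\phi'$. Choose $\omega$ at which both satisfy \eqref{unrestricted}. Then
$A=\{\phi_\omega\ne\phi'_\omega\}$ is measurable. Subtracting the two
integrals gives $\int_A\phi_\omega\,d\nu=0$, so $\phi_\omega$ divides $A$
into two sets of equal measure. Thus $\nu$ is total and atomless.

Next, change $\phi_\theta$ on $N_\theta$, once to the value $1$ and once
to the value $-1$. Both results are families of independent signs, and
their difference is $2\cdot1_{N_\theta}(\omega)$. Applying
\eqref{unrestricted} to both gives \eqref{null}.
\end{proof}

For a total atomless probability measure $\nu$, let $\kappa(\nu)$ be the
least cardinality of a family of null sets whose union is not null. The
first part of the next lemma is due to Ulam (1930). The second adapts
the counterexample to Fubini's theorem of Sierpi\'nski (1920).

\begin{lemma}\label{lem:distinct}
If $\nu$ is total and atomless, then $\kappa(\nu)$ is atomlessly
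measurable. If $\pi$ is also total and atomless, and \eqref{null} holds
for every family of null events, then $\kappa(\nu)\ne\kappa(\pi)$.
\end{lemma}

\begin{proof}
An atomless space carries a uniform variable, whose level sets are null.
So $\kappa=\kappa(\nu)$ exists, and $\aleph_0<\kappa\le2^{\aleph_0}$.
There are a set $A$ of positive measure and a map $r\from A\to\kappa$
with null level sets. The image of $\nu(\,\cdot\mid A)$ under $r$ is a
witness.

Suppose that $\kappa(\pi)=\kappa$ too, and choose $B\subseteq\Omega$ and
$s\from B\to\kappa$ in the same way. Put
$N_\theta=\{\omega\in B\mid s(\omega)\le r(\theta)\}$ for $\theta\in A$,
and $N_\theta=\emptyset$ otherwise. Each $N_\theta$ is null. But each
$\omega\in B$ belongs to $N_\theta$ for almost every $\theta\in A$,
contrary to \eqref{null}.
\end{proof}

\begin{theorem}\label{thm:one}
The following are equivalent.
\begin{enumerate}
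\item[(a)] Lebesgue measure on $[0,1]$ has a total extension.
\item[(b)] Some pair of probability spaces obeys the unrestricted law.
\item[(c)] There is a total extension $\nu$ of Lebesgue measure such that
every probability measure on the product $\sigma$-algebra of a product of
unit intervals has a null extension forming a Fubini pair with $\nu$.
\end{enumerate}
\end{theorem}

\begin{proof}
An extension of Lebesgue measure is atomless, so (a) implies (c) by lemma
\ref{lem:distinct} and theorem \ref{thm:construction}. Given (c), apply
it to product Lebesgue measure on $[0,1]^{[0,1]}$. The coordinates
provide a family of independent signs, and lemma \ref{lem:sun} gives (b).
Given (b), the population measure is total and atomless by lemma
\ref{lem:necessary}. Its image under a uniform variable proves (a).
\end{proof}

\begin{theorem}\label{thm:two}
The following are equivalent.
\begin{enumerate}
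\item[(a)] There are two distinct atomlessly measurable cardinals.
\item[(b)] Some pair of probability spaces, both with total measures,
obeys the unrestricted law.
\item[(c)] There are total extensions $\nu$ and $\pi$ of Lebesgue measure
on $[0,1]$ that satisfy \eqref{square}.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\kappa_0<\kappa_1$ be atomlessly measurable, with normal witnesses
$m_0$ and $m_1$. By theorem \ref{thm:arbitrary}(a), applied with
$\kappa=\kappa_1$, the spaces $(\kappa_0,m_0)$ and $(\kappa_1,m_1)$ form
a Fubini pair. By lemma \ref{lem:indep}, the second carries $\kappa_0$
independent signs. Lemma \ref{lem:sun} now gives (b). For (c), choose
uniform variables $u_0$ and $u_1$ on the two spaces, and let $\nu$ and
$\pi$ be the total image measures. Equation \eqref{square} is
\eqref{fubini} for the function $f(u_0(\alpha),u_1(\beta))$.

Under (b), lemma \ref{lem:necessary} shows that $\nu$ is atomless and
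that \eqref{null} holds. In particular $\Theta$ is infinite. Thus $\bO$
carries infinitely many independent signs, and $\pi$ is atomless as well.
Under (c), both measures are atomless, and \eqref{null} follows by
applying \eqref{square} to the indicator of
$\{(\theta,\omega)\mid\omega\in N_\theta\}$. In either case, lemma
\ref{lem:distinct} gives (a).
\end{proof}

The pair in (c) can be chosen to carry independent shocks. Take $u_i$ to
be an injection of $\kappa_i$ into $[0,1]$, followed by its own
distribution function, which is continuous. Then $u_i$ is uniform, and is
injective on a set of measure one. The variables of lemma
\ref{lem:indep} therefore transfer to independent uniform variables on
$([0,1],\pi)$, indexed by a set of $\nu$-measure one. In the resulting
model, agents and states are both points of the unit interval, every set
of either is measurable, and every independent family satisfies
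\eqref{generallaw} on every coalition.

\bigskip

\parindent=0pt
\centerline{\bf References}
\smallskip

\hangindent=36pt Al-Najjar, N.~I., and L.~Pomatto, (2020), ``An Abstract
Law of Large Numbers,'' {\it Sankhy\=a A}, {\bf 82}, 1--12.

\hangindent=36pt Doob, J.~L., (1937), ``Stochastic Processes Depending on
a Continuous Parameter,'' {\it Trans. Am. Math. Soc.}, {\bf 42},
107--140.

\hangindent=36pt Feldman, M., and C.~Gilles, (1985), ``An Expository Note
on Individual Risk Without Aggregate Uncertainty,'' {\it J. Econ.
Theory}, {\bf 35}, 26--32.

\hangindent=36pt Fremlin, D.~H., (2002), {\it Measure Theory}, Volume 3,
Torres Fremlin, Colchester.

\hangindent=36pt Fremlin, D.~H., (2008), {\it Measure Theory}, Volume 5,
Torres Fremlin, Colchester.

\hangindent=36pt Gitik, M., and S.~Shelah, (1989), ``Forcings with Ideals
and Simple Forcing Notions,'' {\it Israel J. Math.}, {\bf 68}, 129--160.

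\hangindent=36pt Green, E.~J., (2019), ``Individual-Level Randomness in a
Nonatomic Population,'' arXiv preprint.

\hangindent=36pt Judd, K.~L., (1985), ``The Law of Large Numbers with a
Continuum of i.i.d.~Random Variables,'' {\it J. Econ. Theory}, {\bf 35},
19--25.

\hangindent=36pt Kumar, A., and D.~Raghavan, (2021), ``Supersaturated
Ideals,'' arXiv:2106.15663.

\hangindent=36pt Maharam, D., (1942), ``On Homogeneous Measure
Algebras,'' {\it Proc. Nat. Acad. Sci. USA}, {\bf 28}, 108--111.

\hangindent=36pt Podczeck, K., (2010), ``On Existence of Rich Fubini
Extensions,'' {\it Econ. Theory}, {\bf 45}, 1--22.

\hangindent=36pt Shipman, J., (1990), ``Cardinal Conditions for Strong
Fubini Theorems,'' {\it Trans. Am. Math. Soc.}, {\bf 321}, 465--481.

\hangindent=36pt Sierpi\'nski, W., (1920), ``Sur les rapports entre
l'existence des int\'egrales $\int_0^1f(x,y)dx$, $\int_0^1f(x,y)dy$ et
$\int_0^1dx\int_0^1f(x,y)dy$,'' {\it Fund. Math.}, {\bf 1}, 142--147.

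\hangindent=36pt Solovay, R.~M., (1971), ``Real-Valued Measurable
Cardinals,'' in {\it Axiomatic Set Theory}, Proc. Sympos. Pure Math.,
{\bf 13}, Part I, Am. Math. Soc., Providence, 397--428.

\hangindent=36pt Sun, Y., (1998), ``A Theory of Hyperfinite Processes:
The Complete Removal of Individual Uncertainty via Exact LLN,'' {\it J.
Math. Econ.}, {\bf 29}, 419--503.

\hangindent=36pt Sun, Y., (2006), ``The Exact Law of Large Numbers via
Fubini Extension and Characterization of Insurable Risks,'' {\it J. Econ.
Theory}, {\bf 126}, 31--69.

\hangindent=36pt Sun, Y., and Y.~Zhang, (2009), ``Individual Risk and
Lebesgue Extension without Aggregate Uncertainty,'' {\it J. Econ.
Theory}, {\bf 144}, 432--443.

\hangindent=36pt Uhlig, H., (1996), ``A Law of Large Numbers for Large
Economies,'' {\it Econ. Theory}, {\bf 8}, 41--50.

\hangindent=36pt Ulam, S., (1930), ``Zur Masstheorie in der allgemeinen
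Mengenlehre,'' {\it Fund. Math.}, {\bf 16}, 140--150.

\hangindent=36pt Zakrzewski, P., (1992), ``Strong Fubini Axioms from
Measure Extension Axioms,'' {\it Comment. Math. Univ. Carolin.},
{\bf 33}, 291--297.

\end{document}
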